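\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Stability and structure of product-free sets\\ in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a product-free subset of a free group has upper Banach density at least $1/2-\eps$, then it meets some subgroup of index two in an $O(\eps)$ proportion of the words of each length. The corresponding statement holds for strongly $k$-product-free sets, and it fails in the free semigroup. We also determine the $k$-product-free sets of maximum density for every $k$, in both the free group and the free semigroup. This includes the values $k=3,5,7,13$ left open by Illingworth, Michel and Scott.
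\end{abstract}

\section{Introduction}

A subset $S$ of a semigroup is \emph{$k$-product-free} if $S^k\cap S=\varnothing$, where $S^k$ is the set of products of $k$ elements of $S$. It is \emph{strongly} $k$-product-free if $S^j\cap S=\varnothing$ for $2\le j\le k$. For $k=2$ one simply says \emph{product-free}. In finite nonabelian groups these sets were studied by Babai and S\'os \cite{BS} and Gowers \cite{Gow}. In the positive integers the densest ones have a rigid structure: \L uczak \cite{Luc} showed that a sum-free set of density above $2/5$ contains only odd numbers, and \L uczak and Schoen \cite{LS} treated larger $k$.

Let $\F$ be the free group on a finite nonempty alphabet $\A$, and let $\F^+$ be the free semigroup on $\A$, with the empty word included. In either case $\sigma_\ell$ denotes the uniform probability measure on the reduced words of length $\ell$. The \emph{upper Banach density} of a set $X$ is
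\[
 d^*(X)=\limsup_{|I|\to\infty}\frac1{|I|}\sum_{\ell\in I}\sigma_\ell(X),
\]
where $I$ runs over intervals of positive integers. It is at least the upper asymptotic density, for which only initial intervals are used.

Leader, Letzter, Narayanan and Walters \cite{LLNW} proved that product-free subsets of $\F^+$ satisfy $d^*(S)\le1/2$. Ortega, Ru\'e and Serra \cite{ORS} showed that strongly $k$-product-free subsets of $\F$ have upper asymptotic density at most $1/k$. The strongest results we know of are due to Illingworth, Michel and Scott \cite{IMS}. With
\[
 \rho(k)=\min\{j\ge1: j\nmid k-1\},
\]
they proved that $d^*(S)\le1/\rho(k)$ for $k$-product-free subsets of $\F$ and of $\F^+$. In the semigroup they also described the extremal strongly $k$-product-free sets, and the extremal $k$-product-free sets for $k\notin\{3,5,7,13\}$.

Our main result describes all sets in the free group that come close to the bound of \cite{ORS}.

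\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that, if $\eps\ge0$ and $S\subseteq\F$ is product-free with $d^*(S)\ge1/2-\eps$, then some subgroup $H$ of index two satisfies $\sigma_\ell(S\cap H)\le C\eps$ for every $\ell\ge1$.
\end{theorem}

This is the case $k=2$ of the next statement. We write $\Z_q=\Z/q\Z$, and an \emph{epimorphism} is a surjective homomorphism.

\begin{theorem}\label{thm:stab}
For each $k\ge2$ there is a constant $C_k$, independent of $\A$, with the following property. If $\eps\ge0$ and $S\subseteq\F$ is strongly $k$-product-free with $d^*(S)\ge1/k-\eps$, then there is an epimorphism $\pi\colon\F\to\Z_k$ such that
\[
 \sigma_\ell\bigl(S\setminus\pi^{-1}(1)\bigr)\le C_k\eps\qquad\text{for every }\ell\ge1.
\]
\end{theorem}

Taking $\eps=0$ shows that every extremal set lies in a coset. For $k$-product-free sets we settle the case of equality with no exceptional values.

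\begin{theorem}\label{thm:eq}
Let $G$ be $\F$ or $\F^+$, let $k\ge2$, and let $S\subseteq G$ be $k$-product-free with $d^*(S)=1/\rho(k)$. Then one of the following holds.
\begin{enumerate}
\item $S\subseteq\pi^{-1}(1)$ for an epimorphism $\pi\colon G\to\Z_{\rho(k)}$.
\item $k=3$ and $S\subseteq\pi^{-1}(\{1,2\})$ for an epimorphism $\pi\colon G\to\Z_6$.
\end{enumerate}
Conversely, these preimages are $k$-product-free and have density $1/\rho(k)$.
\end{theorem}

Theorem \ref{thm:eq} is in \cite{IMS} when $G=\F^+$ and $k\notin\{3,5,7,13\}$. We are not aware of an earlier proof of any other case.

In Section \ref{sec:red} we reduce these theorems to two propositions about finitely additive measures, which apply to all countable monoids and groups respectively. They are proved in Sections \ref{sec:mon} and \ref{sec:grp}. The proofs are self-contained, but several ideas come from earlier work. Restricting to the words with a prefix on which $S$ is densest is the density increment of \cite{ORS}. It is developed in \cite{IMS}, where extremal sets are shown to be evenly distributed and are analysed through nested disjoint translates. Recording which powers $S^j$ contain a given element follows \cite{LS,IMS}. Stationary means were used for spherical densities by Bj\"orklund \cite{Bj}, and the correction of an approximate homomorphism is in the spirit of Blum, Luby and Rubinfeld \cite{BLR}.

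Cancellation is an obstacle in \cite{ORS}, whereas the proof of Theorem \ref{thm:stab} relies on it. In fact the theorem is false without inverses, as we show in Section \ref{sec:final}.

\begin{theorem}\label{thm:semi}
Let $|\A|\ge2$, $k\ge2$ and $\eps>0$. There is a strongly $k$-product-free set $S\subseteq\F^+$ with $d^*(S)\ge1/k-\eps$ such that
\[
 d^*\bigl(S\setminus\pi^{-1}(1)\bigr)\ge\frac1k-\frac1{k^2}-\eps
\]
for every homomorphism $\pi\colon\F^+\to\Z_k$.
\end{theorem}

To the best of our recollection, the example modulo $6$ and the question of stability in the semigroup both appear among the open problems of \cite{IMS}. We claim credit for neither the example nor the question.

\section{Reduction to a balanced mean}\label{sec:red}

Let $G$ be a countable monoid. A \emph{mean} $m$ is a finitely additive probability measure defined on all subsets of $G$. Every bounded function can be integrated against it. For $u,v\in G$ put
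\[
 m_{u,v}(X)=m\{x\in G: uxv\in X\}.
\]

\begin{definition}
A mean $m$ is \emph{balanced} if there is a probability measure $p$ on $G$, whose support generates $G$ as a monoid, such that for all $X\subseteq G$
\begin{align}
 \sum_c p(c)\,m_{c,1}(X)&=m(X)=\sum_c p(c)\,m_{1,c}(X),\label{B1}\\
 \int m_{y,1}(X)\,dm(y)&=m(X)=\int m_{1,y}(X)\,dm(y).\label{B2}
\end{align}
If $G$ is a group, $m$ is \emph{symmetric} if $m(X^{-1})=m(X)$ for all $X$.
\end{definition}

These identities extend from sets to bounded functions by uniform approximation. They are preserved when the multiplication of $G$ is reversed, so every argument below has a mirror image.

\begin{proposition}\label{prop:mon}
Let $m$ be a balanced mean on a countable monoid $G$, and let $S\subseteq G$ and $k\ge2$.
\begin{enumerate}
\item[(a)] If $S$ is strongly $k$-product-free, then $m_{u,v}(S)\le1/k$ for all $u,v$. If moreover $m(S)=1/k$, then $S\subseteq\pi^{-1}(1)$ for an epimorphism $\pi\colon G\to\Z_k$.
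\item[(b)] If $S$ is $k$-product-free, then $m_{u,v}(S)\le1/\rho(k)$ for all $u,v$. If moreover $m(S)=1/\rho(k)$, then one of the two alternatives in Theorem \ref{thm:eq} holds.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:grp}
For each $k\ge2$ there are $\eps_k,C_k>0$ with the following property. Let $m$ be a symmetric balanced mean on a countable group $G$, let $0<\eps<\eps_k$, and let $S\subseteq G$ be strongly $k$-product-free with $m(S)\ge1/k-\eps$. Then there is an epimorphism $\pi\colon G\to\Z_k$ such that
\[
 m\bigl(S\mathbin{\triangle}\pi^{-1}(1)\bigr)\le C_k\eps
 \qquad\text{and}\qquad
 \nu\bigl(S\setminus\pi^{-1}(1)\bigr)\le C_k\eps
\]
for every probability measure $\nu$ on $G$ with $\sum_c\nu(c)m_{c,1}=m$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:stab} and \ref{thm:eq} assuming Propositions \ref{prop:mon} and \ref{prop:grp}]
Put $p=\sigma_1$. In $\F^+$ we have $\sigma_\ell=p^{*\ell}$, and in $\F$ we have
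\[
 p*\sigma_\ell=\frac1{2|\A|}\sigma_{\ell-1}+\Bigl(1-\frac1{2|\A|}\Bigr)\sigma_{\ell+1}\qquad(\ell\ge1).
\]
In both cases $\sigma_\ell$ is therefore a linear combination of convolution powers of $p$, with coefficients summing to one.

Choose intervals $I_j$ with $|I_j|\to\infty$ such that the measures $\nu_j=|I_j|^{-1}\sum_{\ell\in I_j}\sigma_\ell$ satisfy $\nu_j(S)\to d^*(S)$. Let $m(X)$ be the limit of $\nu_j(X)$ along a fixed nonprincipal ultrafilter. Since $\nu_j$ commutes with $p$ and $\|p*\nu_j-\nu_j\|_1\le2/|I_j|$, equation \eqref{B1} holds. It then also holds with $p$ replaced by any $p^{*i}$, any $\sigma_\ell$ or any $\nu_j$. Passing to the limit in $j$ gives \eqref{B2}. Thus $m$ is balanced, $m(S)=d^*(S)$, and $m$ is symmetric if $G=\F$.

Theorem \ref{thm:stab} follows from Proposition \ref{prop:mon}(a) if $\eps=0$, and from Proposition \ref{prop:grp} with $\nu=\sigma_\ell$ if $0<\eps<\eps_k$. For larger $\eps$ it is trivial once $C_k\ge1/\eps_k$.

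The direct part of Theorem \ref{thm:eq} follows from Proposition \ref{prop:mon}(b). The preimages listed there are $k$-product-free because $k\not\equiv1\pmod{\rho(k)}$ and because a sum of three elements of $\{1,2\}$ lies in $\{3,4,5,6\}$. Finally, let $\pi$ be an epimorphism onto $\Z_q$ and let $m$ be any balanced mean. The function $f(i)=m(\pi^{-1}(i))$ satisfies $f(i)=\sum_cp(c)f(i-\pi(c))$, so it is constant by the maximum principle. This gives the stated densities.
\end{proof}

\section{Proof over a monoid}\label{sec:mon}

In this section $m$ is a balanced mean on a countable monoid $G$. The words ``null'' and ``almost every'' refer to $m$, and we only ever discard finitely many null sets at a time.

\begin{lemma}\label{lem:harm}
Let $X\subseteq G$ and $H(u,v)=m_{u,v}(X)$.
\begin{enumerate}
\item[(a)] For all $u,v,a\in G$,
\[
 \int H(uya,v)\,dm(y)=H(u,v)=\int H(u,ayv)\,dm(y).
\]
\item[(b)] If $H$ attains its maximum or minimum at $(1,1)$, then $H$ is constant. In particular, if $X$ is null then so is $\{x:uxv\in X\}$.
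\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{B1} to the sets $\{x:uxv\in X\}$ and iterating, we get
\[
 H(u,v)=\sum_cp^{*i}(c)H(uc,v)=\sum_cp^{*i}(c)H(u,cv)\qquad(i\ge0).
\]
Every element lies in the support of some $p^{*i}$, so (b) follows.

For (a), put $f(y)=H(uy,v)$ and choose $i$ with $p^{*i}(a)>0$. We have $\sum_cp^{*i}(c)f(yc)=f(y)$. Expanding the square and applying \eqref{B1} to $f^2$ gives
\[
 \sum_cp^{*i}(c)\int\bigl(f(yc)-f(y)\bigr)^2dm(y)
 =\sum_cp^{*i}(c)\int f(yc)^2\,dm(y)-\int f^2\,dm=0.
\]
By Cauchy--Schwarz, $\int f(ya)\,dm(y)=\int f\,dm$, and this equals $H(u,v)$ by \eqref{B2}. The second identity is the mirror image of the first.
\end{proof}

We begin with the upper bounds, in a form that will also control the case of equality. Let $S$ be $k$-product-free, and write $n=k-1$ and $\rho=\rho(k)$. Fix $v\in G$ and set
\[
 h(g)=m_{g,v}(S),\qquad D=\sup_g h(g).
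\]
We may assume that $D>0$. For a set $E$ with $0\in E\subseteq\{0,\dots,n\}$, put $S_E=\bigcap_{e\in E}S^{e+1}$, which is a subset of $S$.

\begin{definition}
The set $E$ is \emph{rich} if for all $a\in G$ and $\delta>0$ there is $t\in S_E$ with $h(ta)>D-\delta$.
\end{definition}

A rich set cannot contain $n$, and each of its subsets containing $0$ is rich.

\begin{lemma}\label{lem:crit}
Let $c>0$. Suppose that there are elements $g$ with $m_{g,v}(S_E)\ge c$ and with $h(g)$ arbitrarily close to $D$. Then $E$ is rich. In particular, $\{0\}$ is rich.
\end{lemma}

\begin{proof}
Given $a$ and $\delta$, take such a $g$ with $D-h(g)<c\delta$. By Lemma \ref{lem:harm}(a), the nonnegative function $y\mapsto D-h(gyva)$ has integral less than $c\delta$. It is therefore less than $\delta$ at some point of $\{y:gyv\in S_E\}$, a set of measure at least $c$. Take $t=gyv$.
\end{proof}

Given rich sets $E_1,\dots,E_L$ and indices $0\le i<j\le L$, define
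\[
 E_{ij}=\{0\}\cup\Bigl(\bigl((j-i)+E_{i+1}+\dots+E_j\bigr)\cap[0,n]\Bigr).
\]
We call $i$ and $j$ \emph{linked} if $E_{ij}$ is rich. Suppose that $t_l\in S_{E_l}$ and $a_l=t_la_{l-1}$ for $1\le l\le L$. Since $a_jz=t_j\cdots t_{i+1}(a_iz)$, for every $z\in G$ we have
\begin{equation}\label{eq:link}
 a_iz\in S\ \text{ and }\ a_jz\in S\quad\Longrightarrow\quad a_jz\in S_{E_{ij}}.
\end{equation}

\begin{lemma}\label{lem:pigeon}
Every nonempty $J\subseteq\{0,\dots,L\}$ contains at least $D|J|$ pairwise linked indices.
\end{lemma}

\begin{proof}
Put $b=\lceil D|J|\rceil$ and $\eta=D|J|-b+1>0$, and let $0<\delta<\eta/(2|J|)$. Choose $a_0$, and then successively $t_l\in S_{E_l}$, so that $h(a_l)>D-\delta$ for all $l$, where $a_l=t_la_{l-1}$. The sets $B(x)=\{i\in J:a_ixv\in S\}$ satisfy
\[
 \int|B(x)|\,dm(x)>(D-\delta)|J|>b-1+\eta/2.
\]
Hence $|B(x)|\ge b$ on a set of measure at least $\eta/(2|J|)$. So some $B\subseteq J$ with $|B|\ge b$ equals $B(x)$ on a set of measure at least $c=\eta/(2^{|J|+1}|J|)$. By \eqref{eq:link}, $m_{a_j,v}(S_{E_{ij}})\ge c$ for all $i<j$ in $B$. Now let $\delta\to0$ along a sequence on which $B$ is constant, and apply Lemma \ref{lem:crit}.
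\end{proof}

Every $e$ with $1\le e<\rho$ divides $n$. For such $e$, let $T_e$ be the longest rich progression $\{0,e,2e,\dots,le\}$ with $l\ge0$. Then $(l+1)e\le n$, so $\{0\}\cup(e+T_e)$ is a longer progression inside $[0,n]$ and cannot be rich. This gives the following rule.
\begin{quote}
$(*)$ Indices $i<j$ at distance $e<\rho$ are not linked if $T_e=\{0\}$, or if one of $E_{i+1},\dots,E_j$ equals $T_e$.
\end{quote}

\begin{lemma}\label{lem:small}
If $D\ge1/\rho$, $1\le e<\rho$ and $T_e\ne\{0\}$, then $n/e\le\rho-1$.
\end{lemma}

\begin{proof}
Put $N=n/e$. We first show that no rich set contains $\rho$ consecutive multiples of $e$. Otherwise choose a rich $E$ containing $(M-\rho+1)e,\dots,Me$ with $M$ maximal, and note that $M<N$. Apply Lemma \ref{lem:pigeon} to the constant sequence $E$ with $J=\{0,e,\dots,\rho e\}$. Two indices at some distance $ie$ with $1\le i\le\rho$ are linked. So a rich set contains all those among
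\[
 (M-\rho+1+i)e,\ \dots,\ (M+i)e
\]
that are at most $n$. The first of these is at most $(M+1)e\le n$. Since the rich set omits $n$, it contains all of them, contrary to the choice of $M$.

Now use the constant sequence $T_e$, whose terms contain $\{0,e\}$. Suppose that two indices at distance $ie$ are linked, where $1\le i\le N$. Then a rich set contains all those among $ie,(i+1)e,\dots,(i+ie)e$ that are at most $n$, and as before it contains all $ie+1$ of them. Hence
\[
 i\le b:=\lfloor(\rho-2)/e\rfloor .
\]
Also $i\ne1$ by $(*)$. Apply Lemma \ref{lem:pigeon} with $J=\{0,e,\dots,Le\}$ and divide by $e$. For every $L$ we obtain a set $B\subseteq\{0,\dots,L\}$ with $|B|\ge(L+1)/\rho$, each of whose positive differences lies in $[2,b]$ or exceeds $N$.

If $b\le1$, take $L=N$. Then $|B|\le1$, so $N+1\le\rho$, as required.

Suppose that $b\ge2$. Then $\rho\ge4$ and $(\rho-1)(\rho-2)$ divides $n$, so $N\ge(\rho-1)b\ge3b$. Take $L=N+2$. If $B$ has diameter at most $N$, then its diameter is at most $b$, and $|B|\le b/2+1$. Otherwise its diameter is $N+1$ or $N+2$. An interior point would then be at distance at least $2$ from both ends, hence at most $N$ from both, hence at most $b$ from both. This is impossible, so $|B|=2\le b/2+1$. In either case
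\[
 (\rho-1)b+3\le N+3\le\rho(b/2+1).
\]
This gives $b(\rho-2)\le2(\rho-3)$, which contradicts $b\ge2$.
\end{proof}

\begin{lemma}\label{lem:seq}
If $D\ge1/\rho$, there are rich sets $E_1,\dots,E_\rho$ for which no two indices at distance less than $\rho$ are linked. If $k\ne3$, we may take $E_\rho=\{0\}$.
\end{lemma}

\begin{proof}
If all the $T_e$ equal $\{0\}$, take every $E_i=\{0\}$ and use $(*)$. Otherwise, any $e$ with $T_e\ne\{0\}$ satisfies $e<n\le e(\rho-1)\le(\rho-1)^2$ by Lemma \ref{lem:small}. For $\rho\ge6$ we would have
\[
 n\ge\operatorname{lcm}(\rho-1,\rho-2,\rho-3)\ge\tfrac12(\rho-1)(\rho-2)(\rho-3)>(\rho-1)^2.
\]
So $\rho\le5$, and only the following cases remain.
\[
\begin{array}{c|c|c|l}
 k&\rho&\text{possible }e&E_1,\dots,E_\rho\\ \hline
 3&3&1&T_1,\ T_1,\ T_1\\
 5&3&2&\{0\},\ T_2,\ \{0\}\\
 7&4&2,3&T_2,\ T_3,\ T_2,\ \{0\}\\
 13&5&3,4&\{0\},\ T_4,\ T_3,\ \{0\},\ \{0\}
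\end{array}
\]
In each row, and for each listed $e$, any $e$ consecutive terms of the sequence include $T_e$. Thus $(*)$ applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Proposition \ref{prop:mon}]
If $S$ is strongly $k$-product-free, then $\{0\}$ is the only rich set, and no two indices in $J=\{0,\dots,k-1\}$ are linked. Lemma \ref{lem:pigeon} gives $D\le1/k$. If $S$ is $k$-product-free and $D\ge1/\rho$, apply Lemma \ref{lem:pigeon} to the sequence from Lemma \ref{lem:seq} with $J=\{0,\dots,\rho-1\}$. This gives $D\le1/\rho$. Since $v$ was arbitrary, both bounds follow.
\end{proof}

We turn to the case of equality. The next lemma reduces part (b) to part (a) unless $k=3$.

\begin{lemma}\label{lem:strong}
Let $k\ne3$. If $S$ is $k$-product-free and $m(S)=1/\rho$, then $S$ is strongly $\rho$-product-free.
\end{lemma}

\begin{proof}
By the upper bound and Lemma \ref{lem:harm}(b), $m_{u,v}(S)=1/\rho$ for all $u,v$. Take $v=1$. Then $E$ is rich if and only if $S_E\ne\varnothing$.

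Take the sequence from Lemma \ref{lem:seq}, fix $t_i\in S_{E_i}$ for $i<\rho$, and let $t_\rho=s$ be any element of $S$. The sets $X_i=\{x:t_i\cdots t_1x\in S\}$, for $0\le i\le\rho$, have measure $1/\rho$. By \eqref{eq:link}, $X_i\cap X_j=\varnothing$ when $0<j-i<\rho$. Thus $X_0$ and $X_\rho$ both agree, up to a null set, with the complement of $X_1\cup\dots\cup X_{\rho-1}$.

Put $w=t_{\rho-1}\cdots t_1$. We have shown that, for each $s\in S$, almost every $x\in S$ satisfies $swx\in S$. The mirror argument gives $w'$ such that, for each $s'\in S$, almost every $x\in S$ satisfies $xw's'\in S$. Combining these with Lemma \ref{lem:harm}(b), for each pair $s,s'\in S$ we have $swxw's'\in S$ for almost every $x\in S$.

Let $y=y_0\cdots y_e$ and $z=z_0\cdots z_f$ be elements of $S$ whose displayed factors lie in $S$. Choose $x$ that works for both pairs $(y,z)$ and $(y_e,z_0)$. Then
\[
 ywxw'z=y_0\cdots y_{e-1}\,(y_ewxw'z_0)\,z_1\cdots z_f\in S\cap S^{e+f+1}.
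\]
So the set $\{e\ge1:S\cap S^{e+1}\ne\varnothing\}$ is closed under addition. It omits $n$, and therefore omits the divisors $1,\dots,\rho-1$ of $n$.
\end{proof}

The homomorphisms will come from two further lemmas. We state the first with an error term, which is needed in Section \ref{sec:grp}.

\begin{lemma}\label{lem:clock}
Let $q\ge2$ and $S,T\subseteq G$. Suppose that $\Delta(u,v):=1/q-m_{u,v}(S)$ is nonnegative for all $u,v$, and that $T^aST^b\cap S=\varnothing$ whenever $a,b\ge0$ and $1\le a+b<q$. Let $t_1,\dots,t_{2q}\in T$, and put $v_0=1$ and $v_j=t_1\cdots t_j$. Define $\kappa\colon G\to\Z_q$ by $\kappa(x)=1-j$ if $xv_j\in S$ with $0\le j<q$, and by $\kappa(x)=0$ if there is no such $j$. Then $\kappa^{-1}(1)=S$, and for every $t\in T$,
\[
 m\{x:\kappa(tx)\ne\kappa(x)+1\}\le(2q+2)\sum_{j=0}^{2q}\bigl(\Delta(1,v_j)+\Delta(t,v_j)\bigr).
\]
If $\Delta\equiv0$ and all the $t_j$ equal $t$, then also $\kappa(xt)=\kappa(x)+1$ almost everywhere.
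\end{lemma}

\begin{proof}
Let $\eta$ be the sum over $j$ in the statement. Consider the following $2q+2$ lists, each of $q$ elements:
\begin{align*}
 &xv_j,\ xv_{j+1},\ \dots,\ xv_{j+q-1}&&(j=0,1),\\
 &txv_j,\ txv_{j+1},\ \dots,\ txv_{j+q-1}&&(0\le j<q),\\
 &xv_{j+1},\ txv_{j+1},\ \dots,\ txv_{j+q-1}&&(0\le j<q).
\end{align*}
Within a list, each term arises from the previous one by multiplying on one side by an element of $T$. So each list has at most one term in $S$. In particular $\kappa$ is well defined, and $\kappa^{-1}(1)=S$ by construction. Adding measures, we see that each list has exactly one term in $S$ for all $x$ outside a set of measure at most $\eta$.

Discard these exceptional sets. Comparing lists that differ in one term gives
\[
 x\in S\iff xv_q\in S,\qquad txv_j\in S\iff xv_{j+1}\in S\quad(0\le j<q).
\]
There is thus a $j$ with $0\le j<q$ such that $xv_{j+1}\in S$ and $\kappa(x)=-j$. For this $j$ we have $txv_j\in S$, so $\kappa(tx)=1-j$. If all the $t_j$ equal $t$, then $(xt)v_j=xv_{j+1}\in S$, so $\kappa(xt)=1-j$ as well.
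\end{proof}

\begin{lemma}\label{lem:ext}
Let $\chi\colon G\to\Z_q$, and let $M$ be the set of $g$ for which $\chi(gx)-\chi(x)$ is almost everywhere equal to a constant $\pi(g)$. If $y\in M$, then $g\in M$ if and only if $yg\in M$. If almost every element lies in $M$, then $M=G$ and $\pi$ is a homomorphism.
\end{lemma}

\begin{proof}
For $y\in M$ and any $g$, Lemma \ref{lem:harm}(b) gives $\chi(ygx)=\chi(gx)+\pi(y)$ for almost every $x$. This proves the first claim, together with $\pi(yg)=\pi(y)+\pi(g)$. If almost every element lies in $M$, then for each $g$ almost every $y$ satisfies both $y\in M$ and $yg\in M$. Hence $g\in M$.
\end{proof}

\begin{proof}[Proof of the equality statements in Proposition \ref{prop:mon}]
In both parts, $m_{u,v}(S)$ is constant by Lemma \ref{lem:harm}(b).

For (a), fix $t\in S$ and apply Lemma \ref{lem:clock} with $q=k$, $T=S$ and all $t_j=t$. Form $M$ and $\pi$ as in Lemma \ref{lem:ext}, with $\chi=\kappa$. Then $S\subseteq M$ and $\pi=1$ on $S$. Almost every $g$ satisfies $t^ig\in S$ for some $0\le i<k$, and so lies in $M$. Lemma \ref{lem:ext} completes the proof of (a).

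By (a) and Lemma \ref{lem:strong}, the only remaining case of (b) is that $k=3$ and $R=S\cap S^2$ is nonempty. Fix $t=\alpha\beta\in R$ with $\alpha,\beta\in S$. Since $S\cap S^3=\varnothing$, Lemma \ref{lem:clock} applies with $q=3$ and $T=R$. It gives $\kappa\colon G\to\Z_3$ with
\[
 \kappa^{-1}(1)=S,\qquad\kappa(tx)=\kappa(xt)=\kappa(x)+1.
\]
From now on, statements about $x$ are meant for almost every $x$.

For $s\in S$ put
\[
 \lambda_s(x)=\kappa(sx)-\kappa(x),\qquad\lambda'_s(x)=\kappa(xs)-\kappa(x).
\]
Then $\lambda_s(xt)=\lambda_s(x)$ and $\lambda'_s(tx)=\lambda'_s(x)$. When proving a statement that is invariant under $x\mapsto xt$, we may therefore prescribe the value of $\kappa(x)$. We call this \emph{normalising}.

If $x\in S$ then $tsx\notin S$, so $\kappa(sx)\ne0$. Normalising, we find that $\lambda_s$ takes values in $\{0,1\}$. By symmetry so does $\lambda'_s$. If $x\in R$ then $sx,xs\notin S$, and hence
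\begin{equation}\label{eq:R}
 \lambda_s(x)=\lambda'_s(x)=1\qquad(x\in R).
\end{equation}

Put $\theta=\lambda_\beta$ and $\theta'=\lambda'_\alpha$, modified on a null set so that they take values in the integers $\{0,1\}$ everywhere. Suppose that $\kappa(x)=0$.
\begin{itemize}
\item If $\theta(x)=1$, then $\beta x\in S$ and $tx=\alpha(\beta x)\in R$. By \eqref{eq:R}, $\theta(tx)=1$ and $\theta'(x)=\theta'(tx)=1$.
\item If $\theta'(x)=1$, then likewise $xt\in R$. So $\lambda_s(x)=\lambda_s(xt)=1$ for each $s\in S$, and in particular $\theta(x)=1$.
\end{itemize}
Thus $\theta=\theta'$ on $\kappa^{-1}(0)$. Normalising also gives, whatever the value of $\kappa(x)$,
\begin{equation}\label{eq:theta}
 \theta(x)=1\quad\Longrightarrow\quad\theta(tx)=1\ \text{ and }\ \lambda_s(x)=1\qquad(s\in S).
\end{equation}
For $\kappa(x)=0$ it follows that
\[
 \theta(x)\le\theta(tx)\le\theta(t^3x)=\theta'(t^3x)=\theta'(x)=\theta(x).
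\]
Normalising once more, $\theta(tx)=\theta(x)$ in general. Now $\theta$ and $\theta'$ are both invariant under $x\mapsto tx$ and agree on $\kappa^{-1}(0)$, so $\theta=\theta'$.

Next we show that $\theta(\beta x)=1-\theta(x)$. If $\theta(x)=0$, normalise so that $x\in S$. Then $\beta x\in R$, and \eqref{eq:R} gives $\theta(\beta x)=1$. If $\theta(x)=1$, then $\lambda_\alpha(\beta x)=\kappa(tx)-\kappa(\beta x)=0$, and \eqref{eq:theta} gives $\theta(\beta x)=0$. By symmetry, $\theta(x\alpha)=1-\theta(x)$.

Consequently the map $\chi=2\kappa-1+\theta\colon G\to\Z_6$ satisfies
\[
 \chi^{-1}(\{1,2\})=S,\qquad\chi(\beta x)=\chi(x\alpha)=\chi(x)+1,\qquad\chi(tx)=\chi(x)+2.
\]
For $s\in S$, the function $\Lambda_s(x)=\chi(sx)-\chi(x)$ is invariant under $x\mapsto x\alpha$, so in studying it we may prescribe $\chi(x)$. Taking $\chi(x)=1$ and using $\beta sx\notin S$ excludes the values $0$ and $5$. Taking $\chi(x)=2$ and using $tsx\notin S$ excludes $3$ and $4$. So $\Lambda_s$ takes values in $\{1,2\}$.

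Form $M$ and $\pi$ from $\chi$ as in Lemma \ref{lem:ext}. We have $\beta\in M$ and $\pi(\beta)=1$. For almost every $g$ there is $0\le j<6$ such that both $s=\beta^jg$ and $\beta s$ lie in $S$. Since $\Lambda_{\beta s}=\Lambda_s+1$, this forces $\Lambda_s=1$. Hence $s\in M$, and so $g\in M$. By Lemma \ref{lem:ext}, $\pi\colon G\to\Z_6$ is an epimorphism, and $\pi(s)=\Lambda_s\in\{1,2\}$ for every $s\in S$.
\end{proof}

\section{Proof over a group}\label{sec:grp}

Let $G$, $m$ and $S$ be as in Proposition \ref{prop:grp}. Implied constants depend only on $k$, and $\eps$ is small in terms of $k$. In particular $m(S)\ge1/(2k)$.

A \emph{generic list} $(x_1,\dots,x_r)$ is a list of variables distributed according to the finitely additive probability
\[
 \Pr(A)=\int\cdots\int1_A(x_1,\dots,x_r)\,dm(x_r)\cdots dm(x_1).
\]
The order of the variables matters. Events depending on disjoint consecutive blocks of variables are independent. By Lemma \ref{lem:harm}(a) and the symmetry of $m$, each of the following operations turns a generic list into a generic list:
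\begin{itemize}
\item deleting a variable, or replacing it by its inverse;
\item replacing two consecutive variables $x,y$ by the single variable $yx$, or by $xay$ for a fixed $a\in G$.
\end{itemize}
We write $A\approx B$ when $\Pr(A\ne B)=O(\eps)$.

We first construct an approximate homomorphism. This step does not use inverses. In what follows, the variables $s_{k-1},\dots,s_1$ are placed at the start of a generic list, $u_i=s_i\cdots s_1$ with $u_0=1$, and $\mathcal S$ is the event that all the $s_i$ lie in $S$. Thus $\Pr(\mathcal S)\ge(2k)^{1-k}$.

\begin{lemma}\label{lem:approx}
There is $\kappa\colon G\to\Z_k$ with $\kappa^{-1}(1)=S$, all of whose fibres have measure at least $1/(2k)$, such that
\begin{equation}\label{eq:shift}
 \Pr\bigl(\mathcal S\text{ holds and }\kappa(u_ix)\ne\kappa(x)+i\text{ for some }0\le i<k\bigr)=O(\eps)
\end{equation}
for generic $(s_{k-1},\dots,s_1,x)$, and
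\begin{equation}\label{eq:add}
 \kappa(xy)\approx\kappa(x)+\kappa(y)
\end{equation}
for generic $(x,y)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:mon}(a), $\Delta(u,v)=1/k-m_{u,v}(S)$ is nonnegative. For generic $(t_1,\dots,t_{2k})$ and $v_j=t_1\cdots t_j$, each $\Delta(1,v_j)$ has expectation $\Delta(1,1)\le\eps$. All the $t_j$ lie in $S$ with probability at least $(2k)^{-2k}$. By Markov's inequality we can fix $t_1,\dots,t_{2k}\in S$ such that $\Delta(1,v_j)=O(\eps)$ for all $j$.

Let $\kappa$ be given by Lemma \ref{lem:clock} with $q=k$ and $T=S$. Its fibres have measure at least $1/k-O(\eps)$. Since $\int\Delta(s,v_j)\,dm(s)=\Delta(1,v_j)$, the same lemma gives
\begin{equation}\label{eq:one}
 \Pr\bigl(s\in S\text{ and }\kappa(sx)\ne\kappa(x)+1\bigr)=O(\eps)
\end{equation}
for generic $(s,x)$. Applying this to the generic pairs $(s_{i+1},u_ix)$ proves \eqref{eq:shift}.

Now take generic $(s_{k-1},\dots,s_1,x,y)$. Apply \eqref{eq:shift} to $x$ and to $xy$, and apply \eqref{eq:one} to each pair $(u_ix,y)$. On $\mathcal S$, outside an event of probability $O(\eps)$, the index $i\equiv1-\kappa(x)$ satisfies $u_ix\in S$ and
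\[
 \kappa(xy)+i=\kappa(u_ixy)=\kappa(y)+1.
\]
That is, $\kappa(xy)=\kappa(x)+\kappa(y)$. As $\mathcal S$ is independent of $(x,y)$, we obtain \eqref{eq:add}.
\end{proof}

Theorem \ref{thm:semi} shows that \eqref{eq:add} is not enough on its own. In a group we can also test $\kappa$ on products in which a generic element cancels. The point of the next lemma is that its error does not depend on $a$ and $b$.

\begin{lemma}\label{lem:tripod}
Uniformly in $a,b\in G$, for generic $(x,z,y)$ we have
\[
 \kappa(xaby)\approx\kappa(xaz)+\kappa(z^{-1}by).
\]
\end{lemma}

\begin{proof}
Take a generic list $(s_{k-1},\dots,s_1,x',x,z,y,y')$ and put
\[
 U=xaz,\qquad V=z^{-1}by,\qquad\omega=\kappa(UV)-\kappa(U)-\kappa(V).
\]
Since $UV=xaby$, the lists $(x',U)$, $(V,y')$ and $(s_{k-1},\dots,s_1,x',UV,y')$ are all generic. Let $\mathcal B$ be the event that $\mathcal S$ holds, $\omega\ne0$, $\kappa(x')=1-\kappa(U)$ and $\kappa(y')=1-\kappa(V)$. Splitting according to the values of $\kappa(U)$ and $\kappa(V)$ and using independence, we get
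\[
 \Pr(\mathcal B)\ge(2k)^{-k-1}\Pr(\omega\ne0).
\]
On $\mathcal B$, outside an event of probability $O(\eps)$, equations \eqref{eq:shift} and \eqref{eq:add} give
\[
 x'U\in S,\qquad Vy'\in S,\qquad\kappa(u_ix'UVy')=i+2+\omega\quad(0\le i<k).
\]
Since $\omega\ne0$, there is $i$ with $0\le i\le k-2$ and $i+2+\omega=1$ in $\Z_k$. Then $u_i(x'U)(Vy')\in S\cap S^{i+2}$, which is impossible. Hence $\Pr(\mathcal B)=O(\eps)$, and so $\omega\approx0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grp}]
Lemma \ref{lem:tripod} with $a=b=1$, together with \eqref{eq:add}, gives
\begin{equation}\label{eq:inv}
 \kappa(z^{-1})\approx-\kappa(z).
\end{equation}
Put $\varphi_a(x,y)=\kappa(xay)-\kappa(x)-\kappa(y)$. Then $\varphi_1\approx0$. By Lemma \ref{lem:tripod} and \eqref{eq:inv}, for generic $(x,z,y)$ and uniformly in $a,b$,
\begin{equation}\label{eq:coc}
 \varphi_{ab}(x,y)\approx\varphi_a(x,z)+\varphi_b(z^{-1},y).
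\end{equation}
In particular, $\varphi_a(x,y)\approx\varphi_a(x,z)$ and $\varphi_a(x,y)\approx\varphi_a(z^{-1},y)$.

For any $f\colon G\to\Z_k$, the probability that $f$ differs from a most likely value is at most the probability that it takes different values at a generic pair. Let $f_a(x)$ be a most likely value of $\varphi_a(x,\cdot)$. The first relation gives $\varphi_a(x,y)\approx f_a(x)$, and the second then gives $f_a(x)\approx f_a(z^{-1})$. If $\pi(a)$ is a most likely value of $f_a$, we conclude that
\begin{equation}\label{eq:pi}
 \varphi_a(x,y)\approx\pi(a)\qquad\text{uniformly in }a.
\end{equation}
For small $\eps$, equations \eqref{eq:coc} and \eqref{eq:pi} force $\pi(ab)=\pi(a)+\pi(b)$ for all $a,b\in G$.

To compare $\pi$ with $\kappa$, take generic $(a,x,y)$. By \eqref{eq:inv} and \eqref{eq:add},
\[
 \kappa(xa)\approx-\kappa(a^{-1}x^{-1})\approx\kappa(a)+\kappa(x).
\]
The pair $(xa,y)$ is generic, so another use of \eqref{eq:add} gives $\varphi_a(x,y)\approx\kappa(a)$. Since $a$ is the first variable of the list, we may also integrate \eqref{eq:pi} over $a$. Thus $\pi(a)\approx\kappa(a)$, and the set $Z=S\mathbin{\triangle}\pi^{-1}(1)$ has measure $O(\eps)$. The set $S_0=S\cap\pi^{-1}(1)$ therefore has measure at least $1/(2k)$. In particular $\pi$ is surjective.

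It remains to prove the bound for $\nu$. As in the proof of Lemma \ref{lem:approx}, choose $w_0=1$ and $w_i\in S_0^i$ for $1\le i\le k-2$ such that $m_{1,w_i}(Z)=O(\eps)$. Let $s\in S\setminus\pi^{-1}(1)$. There is $i$ with $0\le i\le k-2$ and $\pi(s)+i=0$. For every $x\in S_0$, the element $sxw_i$ lies in $\pi^{-1}(1)$ and in $S^{i+2}$, and hence in $Z$. So $\sum_im_{s,w_i}(Z)\ge1/(2k)$. Averaging over $s$ with respect to $\nu$ gives
\[
 \frac{\nu\bigl(S\setminus\pi^{-1}(1)\bigr)}{2k}
 \le\sum_{i=0}^{k-2}\sum_{s\in G}\nu(s)\,m_{s,w_i}(Z)
 =\sum_{i=0}^{k-2}m_{1,w_i}(Z)=O(\eps).\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

We now give the construction in the semigroup. It counts occurrences of a fixed word, as in the quasimorphisms of Brooks \cite{Br}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Take distinct letters $a,b$ and a large integer $r\ge2$. Let $P=a^rb^r$, and let $N(w)$ be the number of occurrences of $P$ as a factor of $w$. Let $W$ consist of the words of length at least $2r$ that have no factor $b^r$ within their first $2r$ letters and no factor $a^r$ within their last $2r$ letters. For $\ell\ge2r$ we have $\sigma_\ell(W)\ge1-2(r+1)2^{-r}$, which exceeds $1-\eps$ if $r$ is large.

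If $u,v\in W$, then $uv\in W$ and no occurrence of $P$ crosses the junction, so $N(uv)=N(u)+N(v)$. Hence
\[
 S=\{w\in W:N(w)\equiv1\pmod k\}
\]
is strongly $k$-product-free.

Put $Q=(ab)^r$ and $B_i=QP^iQ^{k-i}$ for $0\le i<k$. These words are rearrangements of one another, they begin and end with $Q$, and $N(B_i)=i$. Cut each word of length $\ell$ into consecutive blocks of length $2r(k+1)$, ignoring any remainder. As $\ell\to\infty$, all but a proportion $o(1)$ of the words have some $B_i$ as a block. Group these words into classes of size $k$ by varying the first such block over $B_0,\dots,B_{k-1}$.

On each class, membership in $W$ is constant, and so is any homomorphism $\pi\colon\F^+\to\Z_k$. On the other hand, $N$ takes each value modulo $k$ exactly once. Therefore
\[
 \sigma_\ell(S)=\frac{\sigma_\ell(W)}k+o(1),\qquad
 \sigma_\ell\bigl(S\cap\pi^{-1}(1)\bigr)\le\frac{\sigma_\ell(\pi^{-1}(1))}k+o(1).
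\]
The set $\pi^{-1}(1)$ is strongly $k$-product-free, so $d^*(\pi^{-1}(1))\le1/k$. The theorem follows.
\end{proof}

When $|\A|\ge2$, the conclusion of Theorem \ref{thm:two} cannot be strengthened to $S\cap H=\varnothing$ for small positive $\eps$. Let $S'\subseteq\F$ consist of the words of odd length that neither begin nor end with $a^r$ or $a^{-r}$. Then $S'$ is closed under inversion, and $a^{2r}x,\,xa^{2r}\notin S'$ for all $x\in S'$. It follows that $S'\cup\{a^{2r}\}$ is product-free. Its density tends to $1/2$ as $r\to\infty$, and it meets every subgroup of index two.

Propositions \ref{prop:mon} and \ref{prop:grp} apply well beyond free objects. Let $p$ be any probability measure with generating support on a countable monoid. The construction in Section \ref{sec:red}, with $p^{*\ell}$ in place of $\sigma_\ell$, produces balanced means, and these are symmetric when $G$ is a group and $p$ is symmetric. The upper bounds and the classification therefore hold for the density defined by any such random walk, and stability holds for symmetric walks on groups. For example, if a countable group has no quotient $\Z_k$, then its strongly $k$-product-free subsets have density at most $1/k-\eps_k$ for every symmetric walk with generating support.

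We have not proved stability for $k$-product-free sets with $k\ge3$ that are not assumed to be strongly product-free. It seems plausible that every such subset of $\F$ with density close to $1/\rho(k)$ is close to one of the sets in Theorem \ref{thm:eq}.

\begin{thebibliography}{99}

\bibitem{BS} L. Babai and V. T. S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, \emph{European J. Combin.} 6 (1985), 101--114.

\bibitem{Bj} M. Bj\"orklund, Product set phenomena for measured groups, arXiv:1606.00616.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.

\bibitem{Br} R. Brooks, Some remarks on bounded cohomology, in \emph{Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton University Press, 1981, 53--63.

\bibitem{Gow} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

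\bibitem{IMS} F. Illingworth, L. Michel and A. Scott, The structure and density of $k$-product-free sets in the free semigroup and group, \emph{J. London Math. Soc.}, doi:10.1112/jlms.70046; arXiv:2305.05304.

\bibitem{LLNW} I. Leader, S. Letzter, B. Narayanan and M. Walters, Product-free sets in the free semigroup, \emph{European J. Combin.} 83 (2020), 103003.

\bibitem{Luc} T. \L uczak, A note on the density of sum-free sets, \emph{J. Combin. Theory Ser. A} 70 (1995), 334--336.

\bibitem{LS} T. \L uczak and T. Schoen, On infinite sum-free sets of natural numbers, \emph{J. Number Theory} 66 (1997), 211--224.

\bibitem{ORS} M. Ortega, J. Ru\'e and O. Serra, Product-free sets in the free group, arXiv:2302.03748.

\end{thebibliography}
\end{document}
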